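# Pseudo limits and bicolimits of pseudo algebras from one inserter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Fiore's theorem that pseudo algebras over a Lawvere theory admit weighted pseudo limits and weighted bicolimits. The same argument gives left biadjoints to the forgetful 2-functors and covers pseudo algebras over a 2-theory. The key point is that a 2-cell between pseudo morphisms is a *strict* section of their inserter. A set-level universal property for strict morphisms therefore implies the two-dimensional universal property for all morphisms.

## 1. Introduction

For a Lawvere theory $T$, let $\mathcal A_T$ be the 2-category of small pseudo $T$-algebras, pseudo morphisms and 2-cells. Write $\mathrm{Ps}(J,G)$ for the category of pseudo natural transformations $J\Rightarrow G$ and modifications.

**Theorem 1.** *Let $\mathcal D$ be a small 2-category and $F:\mathcal D\to\mathcal A_T$ a pseudo functor.*

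**(a)** *For every pseudo functor $J:\mathcal D\to\mathbf{Cat}$ there are an algebra $L$ and isomorphisms, 2-natural in $X$,*
$$\mathcal A_T(X,L)\;\cong\;\mathrm{Ps}\big(J,\mathcal A_T(X,F-)\big).$$

**(b)** *For every pseudo functor $J:\mathcal D^{\mathrm{op}}\to\mathbf{Cat}$ there are an algebra $R$ and equivalences, 2-natural in $A$,*
$$\mathcal A_T(R,A)\;\xrightarrow{\ \simeq\ }\;\mathrm{Ps}\big(J,\mathcal A_T(F-,A)\big).$$

**(c)** *For every morphism of theories $\phi:S\to T$, the forgetful 2-functor $U:\mathcal A_T\to\mathcal A_S$ has a left biadjoint. It can be chosen to be a strict 2-functor, with strictly 2-natural unit and hom-equivalences.*

**(d)** *Parts (a) and (b) also hold for pseudo $(\Theta,T)$-algebras over $I^k$, where $(\Theta,T)$ is a 2-theory and $I$ is a fixed pseudo $T$-algebra.*

Parts (a) and (b) are the main theorem of Fiore's memoir [6, Theorems 8.12 and 11.8]. Part (c) is [6, Theorems 10.9–10.11], and the limit half of (d) is [6, Theorem 13.11]. The colimit half of (d) is not stated there.

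### Previous proofs

Fiore constructs free algebras, conical bicolimits and bitensors separately, by generators and relations. He checks each two-dimensional universal property by induction on terms. He then reaches general weights through reduction theorems of Street [13].

The simplest earlier proof I know is that of Blackwell, Kelly and Power [2], streamlined by Lack [8, 9]. They obtain pseudo limits of strict 2-functors from products, inserters and equifiers. Their route to (b) and (c) has five stages:

1. Identify $\mathcal A_T$ with the algebras for a 2-monad with rank (here, via [6, Theorem 7.14]).
2. Prove that the 2-category of algebras and strict morphisms is cocomplete.
3. Construct the pseudomorphism classifier, a left 2-adjoint to the inclusion of the strict morphisms.
4. Prove that its unit is an equivalence, and develop flexible algebras.
5. Use this to turn 2-adjunctions for strict morphisms into biadjunctions.

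Lack remarks in [9] that a direct proof of the existence of bicolimits of algebras for a 2-monad "would be a nightmare".

Later approaches aim at greater generality. Bourke, Lack and Vokřínek [4] prove a homotopical form of Freyd's adjoint functor theorem. It gives bicolimits in accessible 2-categories with flexible limits, and [3, 7] supply large classes of such 2-categories. Osmond [12] treats pseudomonads by a transfinite construction of codescent objects.

### What is new

The contribution is a direct proof of (b) and (c), for all weights at once. The five stages above are replaced by the two short steps of Section 5. The first is the classical construction of a free algebra inside a product. The second is a chain of three bijections. The only lemma is the construction of inserters, which the proof in [2] also needs for limits.

No 2-monad, classifier, flexible algebra, quotient construction or reduction to special weights is used. Nothing is imported from the literature except definitions.

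The ingredients have precedents. Inserters of algebras come from [2, §2], and our proof of (a) is the method of that section, compressed to one inserter and applied directly to pseudo functors. Step 1 is the argument of Birkhoff [1] and Freyd (see [11, V.6]). Taking a section of a projection onto a free object is the standard device of gluing proofs [10], and a form of it is used in [2, §4] to study the classifier. I have not found Step 2, which makes the classifier unnecessary, in the literature.

## 2. Definitions

### Algebras

A *presentation* consists of three sets:

- *operation symbols* $w$, each with an arity $n\ge0$;
- *coherence symbols* $c:s\to t$, where $s,t$ are terms in variables $z_1,\dots,z_n$;
- *equations* between parallel formal arrows, built from identities and instances of coherence symbols by composing and applying operation symbols.

An *algebra* is a small category $A$ with functors $w:A^n\to A$ and natural isomorphisms $c_a:s(a)\to t(a)$ satisfying the equations. We use single letters such as $a$ for tuples.

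Pseudo $T$-algebras [6, Definition 7.1] are by definition the algebras for the following presentation. There is an operation symbol for each $w\in T(n)$. The coherence symbols are
$$\big(w\circ(w_1,\dots,w_k)\big)(\vec z_1,\dots,\vec z_k)\to w\big(w_1(\vec z_1),\dots,w_k(\vec z_k)\big),$$
$$1(z)\to z,\qquad w_\nu(z_1,\dots,z_n)\to w(z_{\nu1},\dots,z_{\nu m}),$$
corresponding to composition, unit and substitution in $T$. There are seven families of equations, whose form will not matter.

A *morphism* $f:A\to B$ is a functor with natural isomorphisms $f_w:f(w(a))\to w(fa)$ such that, for each coherence symbol $c:s\to t$,
$$f_t\circ f(c_a)=c_{fa}\circ f_s. \tag{M}$$
Here $f_t$ is the identity if $t$ is a variable, and $f_{w(t_1,\dots,t_n)}=w(f_{t_1},\dots,f_{t_n})\circ f_w$. Composition is given by $(gf)_w=g_w\circ g(f_w)$. A morphism is *strict* if every $f_w$ is an identity. It then preserves the operations and the arrows $c_a$ exactly.

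A *2-cell* $\alpha:f\Rightarrow g$ is a natural transformation with
$$\alpha_{w(a)}=g_w^{-1}\circ w(\alpha_a)\circ f_w. \tag{C}$$
It is invertible as soon as its components are. For pseudo $T$-algebras these are [6, Definitions 7.4, 7.7 and 7.9]. The 2-functor $U$ keeps the underlying categories and interprets $w$ as $\phi(w)$.

Products of algebras are formed componentwise. Their projections are strict, and a morphism or 2-cell into a product is a family of morphisms or 2-cells into the factors.

A *subalgebra* of $A$ is a subcategory that is closed under the operations, contains $c_a$ for all tuples $a$ of its objects, and is closed under those inverses that exist in $A$. Two kinds of example will be used: a full subcategory whose objects are closed under the operations, and the subcategory on which two strict morphisms agree.

Let $\kappa$ be an infinite cardinal bounding the number of symbols. Since the closure conditions are finitary, any set of at most $\kappa$ arrows generates a subalgebra with at most $\kappa$ arrows.

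### Transformations

Let $J,G:\mathcal D\to\mathbf{Cat}$ be pseudo functors, with unit constraints $\delta$ and composition constraints $\gamma$. Write $rj$ for $(Jr)(j)$. An object $x$ of $\mathrm{Ps}(J,G)$ consists of the following *data*:

- an object $x_j\in Gd$ for each $d\in\mathcal D$ and $j\in Jd$;
- an arrow $x_m:x_j\to x_{j'}$ for each $m:j\to j'$ in $Jd$;
- an arrow $x_{r,j}:Gr(x_j)\to x_{rj}$ for each $r:d\to d'$ and $j\in Jd$.

The *axioms* say that each $x_{r,j}$ is invertible and that
$$
\begin{gathered}
x_{1_j}=1,\qquad x_{m'm}=x_{m'}\circ x_m,\qquad x_{rm}\circ x_{r,j}=x_{r,j'}\circ Gr(x_m),\\
x_{(J\sigma)_j}\circ x_{r,j}=x_{r',j}\circ(G\sigma)_{x_j}\quad\text{for }\sigma:r\Rightarrow r',\\
x_{\delta_j}=x_{1,j}\circ\delta_{x_j},\qquad
x_{\gamma_j}\circ x_{q,rj}\circ Gq(x_{r,j})=x_{qr,j}\circ\gamma_{x_j}.
\end{gathered}\tag{1}
$$
An arrow $\theta:x\to y$ of $\mathrm{Ps}(J,G)$ is a family $\theta_j:x_j\to y_j$ with
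$$\theta_{j'}\circ x_m=y_m\circ\theta_j,\qquad \theta_{rj}\circ x_{r,j}=y_{r,j}\circ Gr(\theta_j).\tag{2}$$

## 3. The inserter

**Lemma 2.** *For morphisms $f,g:A\to B$ there are an algebra $E=E(f,g)$, a strict morphism $p:E\to A$ and a 2-cell $\lambda:fp\Rightarrow gp$ with the following properties.*

1. *The functor $p$ is faithful and reflects isomorphisms and identities.*
2. *The map $k\mapsto(pk,\lambda k)$ is a bijection from morphisms $k:X\to E$ to pairs consisting of a morphism $h:X\to A$ and a 2-cell $\theta:fh\Rightarrow gh$. Moreover, $k$ is strict if and only if $pk$ is.*
3. *Suppose $k,k'$ correspond to $(h,\theta),(h',\theta')$. Then composition with $p$ is a bijection from 2-cells $k\Rightarrow k'$ to 2-cells $\alpha:h\Rightarrow h'$ with $\theta'\circ f\alpha=g\alpha\circ\theta$.*

*Proof.* An object of $E$ is a pair $(a,\beta)$ with $a\in A$ and $\beta:fa\to ga$. An arrow $(a,\beta)\to(a',\beta')$ is an arrow $b:a\to a'$ with $\beta'\circ fb=gb\circ\beta$. Put $p(a,\beta)=a$ and $\lambda_{(a,\beta)}=\beta$. Property 1 is immediate.

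On tuples of objects define
$$w(a,\beta)=\big(w(a),\ g_w^{-1}\circ w(\beta)\circ f_w\big).\tag{3}$$
On arrows let $w$ act as in $A$. This gives arrows of $E$ by naturality of $f_w$ and $g_w$. By the recursive definition of $f_t$ and $g_t$, formula (3) holds with any term $t$ in place of $w$.

For a coherence symbol $c:s\to t$, apply (M) for $f$, naturality of $c$, and (M) for $g$:
$$
\begin{aligned}
g_t^{-1}\circ t(\beta)\circ f_t\circ f(c_a)
&=g_t^{-1}\circ t(\beta)\circ c_{fa}\circ f_s\\
&=g_t^{-1}\circ c_{ga}\circ s(\beta)\circ f_s\\
&=g(c_a)\circ g_s^{-1}\circ s(\beta)\circ f_s .
\end{aligned}
$$
So $c_a$ is an arrow $s(a,\beta)\to t(a,\beta)$ of $E$, which we take as $c_{(a,\beta)}$. Naturality, invertibility and the equations hold after applying $p$, so they hold in $E$ by property 1. Thus $E$ is an algebra and $p$ is strict. Formula (3) is condition (C) for $\lambda$.

A functor $k:X\to E$ is the same as a functor $h=pk$ with a natural transformation $\theta:fh\Rightarrow gh$. By property 1, making $k$ a morphism amounts to making $h$ a morphism in such a way that each $h_w$ is an arrow $k(w(y))\to w(ky)$ of $E$. That condition reads
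$$g_w^{-1}\circ w(\theta_y)\circ f_w\circ f(h_w)=g(h_w)\circ\theta_{w(y)},$$
which is (C) for $\theta$. Since $p$ reflects identities, $k$ is strict exactly when $h$ is. This proves property 2.

The equation in property 3 says that the components of $\alpha$ are arrows of $E$. Naturality and (C) then hold in $E$ because $p$ is faithful and strict. ∎

## 4. Pseudo limits

*Proof of Theorem 1(a).* With the indices of Section 2, form the products
$$A=\prod_{j}Fd,\qquad B=\prod_m Fd\ \times\ \prod_{(r,j)}Fd'.$$
Define $f,g:A\to B$ as follows. At $m:j\to j'$ their components are $\pi_j$ and $\pi_{j'}$. At $(r,j)$ their components are $Fr\circ\pi_j$ and $\pi_{rj}$. Let $E=E(f,g)$.

By Lemma 2, morphisms $X\to E$ correspond to data $(x_j,x_m,x_{r,j})$ for $G=\mathcal A_T(X,F-)$, with no axioms imposed. The 2-cells between them correspond to families satisfying (2). If $\xi$ is the data corresponding to $1_E$, then $k:X\to E$ corresponds to $\xi k$.

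For $\xi$, the two sides of each equation in (1) are parallel 2-cells between morphisms out of $E$. Let $L\subseteq E$ be the full subcategory of objects at which all these pairs agree and all $\xi_{r,j}$ are invertible. By (C), these objects are closed under the operations, so $L$ is a subalgebra.

Each side of (1) for $\xi k$ is the corresponding side for $\xi$, precomposed with $k$. Hence $\xi k$ satisfies the axioms exactly when $k$ lands in $L$. So $k\mapsto\xi k$ is the required isomorphism. It is 2-natural in $X$ because it is given by composition. ∎

## 5. Bicolimits and biadjoints

We treat (b) and (c) together. Fix $\phi:S\to T$ and pseudo functors $F:\mathcal D\to\mathcal A_S$ and $J:\mathcal D^{\mathrm{op}}\to\mathbf{Cat}$. Put
$$P(A)=\mathrm{Ps}\big(J,\mathcal A_S(F-,UA)\big)\qquad(A\in\mathcal A_T).$$
Call the objects of $P(A)$ *cocones* with vertex $A$. A cocone consists of morphisms $x_j:Fd\to UA$ and 2-cells $x_m:x_j\Rightarrow x_{j'}$ and $x_{r,j}:x_j\circ Fr\Rightarrow x_{rj}$ satisfying the axioms.

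Postcomposition makes $P$ a strict 2-functor. We write $hx$ and $\alpha x$ for the action of a morphism $h$ and a 2-cell $\alpha$ on a cocone $x$.

**Theorem 3.** *There are an algebra $R\in\mathcal A_T$ and a cocone $u\in P(R)$ such that, for every $A$:*

1. *each cocone $x\in P(A)$ equals $hu$ for a unique strict morphism $h:R\to A$;*
2. *the functor $\mathcal A_T(R,A)\to P(A)$, $h\mapsto hu$, is fully faithful.*

*In particular, this functor is an equivalence.*

*Proof.* **Step 1: the strict universal property.** The *entries* of a cocone $x\in P(A)$ are the following arrows of $A$: the values of the functors $x_j$ on arrows, and the components of all $(x_j)_w$, $x_m$ and $x_{r,j}$.

A strict morphism $h$ carries the entries of $x$ to the corresponding entries of $hx$. If a subalgebra $B$ contains the entries of $x$, then $x$ is a cocone with vertex $B$. The entries are indexed by a set independent of $A$ and $x$. Choose an infinite cardinal $\kappa$ bounding both its size and the number of symbols for $T$.

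The pairs $(A_i,x^i)$, where $x^i\in P(A_i)$ and the sets of objects and arrows of $A_i$ are subsets of $\kappa$, form a set. Let $u=(x^i)_i$, a cocone with vertex $\prod_iA_i$. Let $R\subseteq\prod_i A_i$ be the subalgebra generated by its entries, so that $u\in P(R)$.

Given $x\in P(A)$, its entries generate a subalgebra $B$ with at most $\kappa$ arrows. After relabelling, $(B,x)$ is one of the pairs $(A_i,x^i)$. The strict morphism $R\to A_i\cong B\subseteq A$ then sends $u$ to $x$. Any two strict morphisms sending $u$ to $x$ agree on the entries of $u$, and hence on $R$. This proves assertion 1.

**Step 2: full faithfulness.** Let $f,g:R\to A$ be arbitrary morphisms, with inserter $(E,p,\lambda)$. Formula (3) shows that $UE=E(Uf,Ug)$, so Lemma 2 describes the cocones $e$ with vertex $E$:

- A morphism $e_j$ is a pair $(x_j,\ \theta_j:fx_j\Rightarrow gx_j)$.
- The 2-cells $e_m$ and $e_{r,j}$ are 2-cells $x_m$ and $x_{r,j}$ such that $\theta$ satisfies (2) as a family from $fx$ to $gx$.
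- The axioms hold for $e$ exactly when they hold for $x=pe$, because $p$ is faithful and reflects isomorphisms.

Thus $e\mapsto(pe,\lambda e)$ is a bijection from cocones with vertex $E$ to pairs $(x\in P(R),\ \theta:fx\to gx)$. We obtain bijections
$$
\begin{aligned}
\{\text{2-cells }f\Rightarrow g\}
&\;\cong\;\{\text{strict }k:R\to E\text{ with }pk=1_R\}\\
&\;\cong\;\{e\in P(E)\text{ with }pe=u\}\\
&\;\cong\;\{\text{arrows }fu\to gu\text{ in }P(A)\}.
\end{aligned}
$$
The first is Lemma 2(2), where $k$ is strict because $1_R$ is. The second is $k\mapsto ku$. It is bijective by Step 1, whose uniqueness clause shows that $pk=1_R$ if and only if $pku=u$. The third is $e\mapsto\lambda e$, as just described.

The composite sends $\alpha=\lambda k$ to $\lambda ku=\alpha u$. This proves assertion 2. ∎

*Proof of Theorem 1(b).* Take $\phi=1_T$. The equivalence $h\mapsto hu$ is 2-natural in $A$ because $P$ is a 2-functor. ∎

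*Proof of Theorem 1(c).* Take $\mathcal D$ and $J$ terminal, and let $F$ be the strict 2-functor picking out $X\in\mathcal A_S$. Then $P(A)\cong\mathcal A_S(X,UA)$. Theorem 3 gives $\eta_X:X\to UR_X$ and equivalences
$$\mathcal A_T(R_X,A)\to\mathcal A_S(X,UA),\qquad h\mapsto Uh\circ\eta_X.\tag{4}$$

For $f:X\to Y$, let $R_f$ be the unique strict morphism with $U(R_f)\,\eta_X=\eta_Yf$. For $\alpha:f\Rightarrow g$, let $R_\alpha:R_f\Rightarrow R_g$ be the unique 2-cell with $U(R_\alpha)\,\eta_X=\eta_Y\alpha$.

By uniqueness, these assignments preserve all identities and composites, so they form a strict 2-functor. Their defining equations say that $\eta$ is strictly 2-natural. Hence (4) is strictly 2-natural in $X$ and $A$, and is the required biadjunction. ∎

## 6. Pseudo algebras over a 2-theory

*Proof of Theorem 1(d).* Allow a presentation three further features:

- It has a set of *sorts*. Variables and operations are sorted, and an algebra has one category for each sort.
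- Some coherence symbols are *marked*, and algebras must interpret them as identities.
- Some operation symbols $w$ are *marked*, and morphisms must have $f_w$ an identity.

Form products, subalgebras and inserters sort by sort, and count arrows over all sorts. The new requirements only say that certain arrows are identities. Such a requirement holds in a product exactly when it holds in each factor, and in a subalgebra exactly when it holds in the ambient algebra. By Lemma 2(1), it holds in $E(f,g)$ exactly when it holds after applying $p$. Strict morphisms satisfy the requirement on marked operations automatically. So the proofs of Lemma 2, of (a), and of Theorem 3 with $U$ the identity apply unchanged.

It remains to put [6, Definitions 13.4–13.6] in this form. A pseudo $(\Theta,T)$-algebra over $I^k$ is a strict functor $X:I^k\to\mathbf{Cat}$ with the following structure. Each operation $\omega$ of $\Theta$ gives functors
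$$\omega_i:X(v_1i)\times\dots\times X(v_ni)\to X(vi),$$
strictly natural in $i\in I^m$. Here the functors $v,v_1,\dots,v_n:I^m\to I^k$ depend only on $\omega$ and $I$. There are also invertible coherence modifications between composites of the structure functors, subject to coherence diagrams.

Take the objects of $I^k$ as sorts. As operation symbols take the $\omega_i$, together with a marked unary symbol $b_*$ for each arrow $b$ of $I^k$. Take marked coherence symbols
$$1_*z\to z,\qquad (b'b)_*z\to b'_*b_*z,$$
$$(v\ell)_*\,\omega_i(z_1,\dots,z_n)\to\omega_{i'}\big((v_1\ell)_*z_1,\dots,(v_n\ell)_*z_n\big)\qquad(\ell:i\to i').$$
These express functoriality of $X$ and naturality of $\omega$. Take one unmarked coherence symbol for each component of each coherence modification. As equations, take the modification conditions and the coherence diagrams. The algebras for this presentation are exactly the pseudo $(\Theta,T)$-algebras over $I^k$.

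For a morphism $f$, the marking of the $b_*$ says that $f$ is strictly natural. Condition (M) for the marked coherence symbols says that the $f_{\omega_i}$ form a modification. For the unmarked ones, it says that these modifications commute with the coherence modifications.

For a 2-cell, (C) for the $b_*$ says that it is a modification, and (C) for the $\omega_i$ says that it commutes with the constraints of its source and target. These are Fiore's morphisms and 2-cells. ∎
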